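\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Running Large-Scale Vehicle Routing Circuits on Fewer Qubits with a Lossless Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a two-level decomposition of the Quantum Approximate Optimization Algorithm for the edge-encoded Vehicle Routing Problem that discards no edge and has no sampling overhead. For $n$ nodes, the original circuit has $N=n(n-1)$ qubits. For any fixed number of layers, and for all weights and angles, we reproduce its output to error $n^{-n}$ with one polynomial-size circuit on $\tilde O(N^{3/4})$ qubits. If the penalty angles are multiples of $2\pi/q$ for a fixed $q$, the output is exact and $\tilde O(N^{1/2})$ qubits suffice, which is optimal up to logarithmic factors. In contrast, every quasiprobability cut of the state into fragments of at most $2N/3$ qubits has worst-case overhead $2^{\Omega(n)}$. Our method stores only the prediction errors of an online learning algorithm that runs in superposition. The savings are asymptotic and cost a polynomial increase in gate count.
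\end{abstract}

\section{Introduction}

The Vehicle Routing Problem (VRP) asks for the cheapest way to serve a set of customers with a fleet based at a depot. It is a central problem of logistics, and its variants add capacities and time windows~\cite{toth}. With one vehicle it becomes the Traveling Salesman Problem (TSP). Exact classical algorithms have advanced quickly, with recent preprints reporting subexponential time for the TSP~\cite{ameli} and base-two exponential time for the capacitated VRP~\cite{mai}.

On quantum computers, a common heuristic is the Quantum Approximate Optimization Algorithm (QAOA)~\cite{farhi}. The standard edge encoding uses one qubit per directed edge, or $N=n(n-1)$ qubits for $n$ nodes, and soon outgrows the hardware. Maciejunes, Stenger, Gunlycke and Chrisochoides~\cite{source} addressed this by partitioning the customers into TSPs and then cutting each TSP circuit. They reduced a 156-qubit instance to circuits of at most 6 qubits. Both steps have a price. The partition deletes all edges between clusters and can delete every optimal solution. The cutting overhead reached about $10^{250}$ at ten layers, so they cut only one-layer circuits, from which they recovered expectation values rather than routes.

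Other ways of saving qubits have similar limits. Circuit cutting~\cite{peng,cutqc} remains exponentially costly when gates are cut jointly~\cite{schmitt,harrow}. Later decompositions assume weak coupling~\cite{stenger} or solve different subproblems~\cite{sharma}. Compact encodings need $O(n\log n)$ qubits but run a different ansatz~\cite{glos,onah}. Exact subspace reduction needs a small invariant subspace~\cite{ma}. Qubit reuse needs small causal cones~\cite{decross}, which this circuit lacks. Generic sequential preparation~\cite{schon} uses a number of gates exponential in its width.

In this paper we remove both the loss and the sampling overhead. The decomposition again has two levels:
\begin{itemize}
\item \textbf{Problem level}: each QAOA layer is split into steps that involve one edge and a small shared register.
\item \textbf{Circuit level}: the edges not in use are kept on two stacks, compressed by a learning algorithm.
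\end{itemize}

\noindent\textbf{Contributions.} For any fixed number of layers, we prove the following.
\begin{itemize}
\item For penalty angles on a fixed grid, $O(n\log^2n)$ qubits reproduce the full output state exactly (Theorem~\ref{thm:grid}).
\item For arbitrary angles, $O((n\log n)^{3/2})$ qubits reproduce it to error $n^{-n}$ (Theorem~\ref{thm:all}).
\item In the worst case, $\Omega(n)$ qubits are necessary and cutting has overhead $2^{\Omega(n)}$ (Theorem~\ref{thm:lower}).
\end{itemize}
Both constructions have polynomial size and return one full $N$-bit sample per run. They also allow subtour, capacity and time-window penalties. To our knowledge, no earlier method runs this circuit on $o(N)$ qubits at polynomial total cost for general weights and angles.

\section{Methodology}

We first define the problem and the hardware model. We then describe the two levels of the decomposition and the learning rule that drives the second level.

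\subsection{Defining the VRP}

There are $n\ge3$ nodes, with depot $0$, and $K\le n-1$ vehicles. Each directed edge $a=(i,j)$, $i\ne j$, has a real weight $w_a$ and a binary variable $x_a$. Edges are ordered lexicographically, and those leaving $i$ form \emph{row} $i$. Let $S_i$ and $T_i$ count the selected edges that leave and enter $i$. Put $K_0=K$ and $K_i=1$ for $i>0$. The cost is
\begin{align}
H_c(x)&=\sum_a w_ax_a+P(x),\\
P(x)&=\lambda\sum_i\big[(S_i-K_i)^2+(T_i-K_i)^2\big]+F(x).
\end{align}

With $F=0$ this is the edge-encoded cost of~\cite{source}. That cost does not exclude subtours, so we allow an extra penalty $F$. Every $x$ with the correct degrees selects $h=n-1+K$ edges. We assume that $F$ vanishes unless exactly $h$ edges are selected, and that $e^{-i\gamma F}$ can be applied to a list of $h$ edges with $\poly(n)$ gates and $O(n\log^2n)$ clean ancillas. One example is a fixed charge for a subtour, an overloaded vehicle or a missed time window, with $O(\log n)$-bit data.

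\subsection{QAOA and the Hardware Model}

The $p$-layer QAOA state is
\begin{equation}
\ket\Psi=\prod_{l=1}^{p}\Big(e^{-i\beta_l\sum_aX_a}\,e^{-i\gamma_lH_c}\Big)\ket+^{\otimes N},
\end{equation}
with layer 1 acting first. We call $\lambda\gamma_l$ the \emph{penalty angles}.

Our circuits use noiseless one- and two-qubit gates, measurements and resets. A circuit \emph{emits} a state if it releases the qubits of that state one at a time, in a fixed order, and never acts on them again. Its \emph{width} is the largest number of qubits held at once, including all ancillas. A released qubit can be measured in any basis and reset. A device of that width can therefore sample solutions and estimate $\langle H_c\rangle$.

\subsection{Problem-Level Decomposition}

We introduce a register called the \emph{head}. It has $2n$ degree counters modulo $Q$ and a buffer for $h+1$ edges. A \emph{forward step} at $a=(i,j)$ is controlled on $x_a=1$. It increments the counters for $S_i$ and $T_j$, and it appends $a$ to the buffer unless the buffer is full. This is reversible, because $a$ was appended exactly when it is the newest entry.

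After forward steps at all edges, the head determines $e^{-i\gamma_lP(x)}$ in two cases: when $Q=n$, and when every penalty angle is a multiple of $2\pi/Q$. Applying phases through counters is a standard device~\cite{gidney}. Together with its workspace, the head has $O(n\log^2n)$ qubits.

Put $V_{a,l}=e^{-i\beta_lX}\diag(1,e^{-i\gamma_lw_a})$. We run QAOA as sweeps over the edges, in increasing order for odd sweeps and decreasing order for even sweeps.
\begin{itemize}
\item Sweep $0$ creates each qubit in $\ket+$.
\item Sweep $2l-1$ performs the forward steps.
\item Sweep $2l$ first applies $e^{-i\gamma_lP}$ to the head. At each edge it then undoes the forward step and applies $V_{a,l}$.
\item Sweep $2p+1$ emits the qubits.
\end{itemize}
Since $V_{a,l}$ commutes with the steps at other edges, this emits $\ket\Psi$. We call it the \emph{plain circuit}.

The intermediate states are entangled, but they are sums of product states with few parameters. Let
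\[
D=\Z_Q^p\times\Z_{p+1},\qquad R(t)=\diag(1,e^{2\pi it/Q}).
\]
For $g=(g_1,\dots,g_p,\tau)\in D$ and $0\le s\le2p$, define a one-qubit state $\phi_a^s(g)$ as follows. Start from $\ket+$. For $l=1,\dots,\lceil s/2\rceil$, replace the state by $\ket0$ if $l=\tau$, then apply $R(g_l)$, and then apply $V_{a,l}$ if $2l\le s$.

Call a normalized product state \emph{$s$-regular} if there are $u_i,v_j\in D$ such that each edge $a=(i,j)$ is in the state $\phi_a^s(u_i+v_j)$ up to phase, apart from at most $3np$ \emph{exceptional} edges.

\begin{lemma}\label{lem:sum}
Let $Q\le n$. The state $\psi_s$ of the plain circuit after sweep $s\le2p$ is a sum of at most $n^{6np}$ terms. Each is a head vector of norm at most $1$ tensored with an $s$-regular state.
\end{lemma}

\begin{proof}
Let $\Pi_B$ project onto the strings that produce buffer content $B$. It is a product of one-qubit operators. On an initial segment of the edges, it projects members of $B$ onto $\ket1$ and the others onto $\ket0$. Elsewhere it is the identity. The segment ends at the last member of $B$ if the buffer is full, and otherwise contains all edges. There are at most $(N+1)^{2n}\le n^{4n}$ choices of $B$.

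Let $f(B,S,T)$ be a scalar or a head vector of norm at most $1$. By Fourier expansion over $(S,T)\in\Z_Q^{2n}$, the map $\ket x\mapsto f(B(x),S(x),T(x))\ket x$ equals
\begin{equation}\label{eq:fourier}
\sum_{B}\sum_{\xi,\zeta\in\Z_Q^n}\hat f(B,\xi,\zeta)
\Big(\bigotimes_{(i,j)}R(\xi_i+\zeta_j)\Big)\Pi_B,
\end{equation}
where $\|\hat f\|\le1$. This has at most $n^{6n}$ terms. A completed layer is such a map with $f=e^{-i\gamma_lP}$, followed by the gates $V_{a,l}$. An odd sweep alone is such a map with $f=\ket{B,S,T}$. Expanding at most $p$ maps gives the stated number of product terms, each of norm at most $1$.

Fix a nonzero term, with indices $B^l,\xi^l,\zeta^l$ in layer $l$. Declare an edge exceptional if, for some $l$, it lies in $B^l$ or in the row split by the segment of $B^l$. There are at most $3np$ such edges. Let $\tau_i$ be the last layer whose segment contains all of row $i$, or $0$ if there is none. All other edges then have the required form, with
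\[
u_i=(\xi_i^1,\dots,\xi_i^p,\tau_i),\qquad v_j=(\zeta_j^1,\dots,\zeta_j^p,0),
\]
where the entries for layers not yet begun are zero.
\end{proof}

Circuit cutting would sample terms of an expansion like~\eqref{eq:fourier}, as in~\cite{harrow}. We use the expansion only in the analysis.

\subsection{Circuit-Level Decomposition}

Each sweep $s\le2p$ has a \emph{predictor}. Given an edge $a$ and a list $L$ of earlier records, it returns a label $y$ of $O(\log n)$ bits. The label specifies a one-qubit unitary $U=U_{a,y}$, and $U\ket0$ is the guess for the state of $a$. We \emph{push} the qubit by the isometry
\begin{equation}\label{eq:push}
\ket L\ket\phi\mapsto
\bra0U^\dagger\ket\phi\,\ket L+\bra1U^\dagger\ket\phi\,\ket{L,(a,y)}.
\end{equation}
The second branch is a \emph{miss}. Only misses occupy memory.

The list is kept on a stack with $O(\log n)$ qubits per slot. If the last slot is empty, the following circuit implements~\eqref{eq:push}.
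\begin{enumerate}
\item Compute $y$, ignoring any record for $a$ itself.
\item Apply $U_{a,y}^\dagger$ to the qubit.
\item If the qubit is $1$, shift the slots cyclically and write $(a,y)$ in the top slot.
\item Flip the qubit if the top record belongs to $a$.
\item Uncompute $y$.
\end{enumerate}
The qubit and the ancillas end in $\ket0$. Step 2 has polynomial size because $y$ has polynomially many values. The inverse circuit \emph{pops} the qubit.

A compressed sweep pops each edge from one stack, applies its step, and pushes it onto the other stack. Consecutive sweeps run in opposite orders, so the edges are popped in the order needed. Sweep $0$ only pushes, and sweep $2p+1$ only pops.

We give each stack $k_0+1$ slots. After every push we measure whether the last slot is occupied. If it is, we abort and emit zeros. Let $C_s$ be the composition of the $N$ pushes of sweep $s$ on an unbounded stack. Let $\Gamma$ project onto lists with at most $k_0$ records, and put
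\[
\delta_s=\|(I-\Gamma)C_s\psi_s\|.
\]

\begin{lemma}\label{lem:stack}
The emitted state $\rho$ satisfies $\bra\Psi\rho\ket\Psi\ge1-2\sum_{s=0}^{2p}\delta_s$.
\end{lemma}

\begin{proof}
The $2^N$ patterns of misses give $2^N$ distinct lists, which span the range of $C_s$. Hence $\Gamma$ preserves that range. With unbounded stacks, sweep $s\ge1$ is an isometry $A_s$ on the range of $C_{s-1}$ together with the head. It consists of $C_{s-1}^{-1}$, the plain sweep, and $C_s$.

The new stack never shrinks during a sweep. The branch that does not abort therefore evolves as $\chi_s=\Gamma A_s\chi_{s-1}$, with $\chi_0=\Gamma C_0\psi_0$. Thus
\[
\|\chi_s-C_s\psi_s\|\le\|\chi_{s-1}-C_{s-1}\psi_{s-1}\|+\delta_s.
\]
After the last sweep, this branch is within $\delta=\sum_s\delta_s$ of $\ket\Psi$ with clean ancillas. If $\delta\le1$, it contributes at least $(1-\delta)^2\ge1-2\delta$ to the fidelity. Otherwise the claim is trivial.
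\end{proof}

For a product state $\Phi$, the squared amplitudes of $C_s\Phi$ are the probabilities of a classical process: measure each qubit in its predicted basis and record the misses. So $\|(I-\Gamma)C_s\Phi\|^2$ is the probability of more than $k_0$ misses. The predictor is not given $u$ or $v$. The same isometry acts on every term of Lemma~\ref{lem:sum}, so their interference is preserved.

Storing only a learner's mistakes is a classical idea~\cite{floyd}. Compression of unknown quantum sources was developed in~\cite{jozsa,bhl} for identically prepared systems. Here every qubit may be different, and the computation must continue on the compressed data.

\subsection{The Learning Rule}

Both predictors use matrix multiplicative weights~\cite{tsuda}, following its use in online matrix prediction~\cite{hks}. The second-order correction below and its analysis are standard~\cite{steinhardt}. We include the short proof for completeness.

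The $t$th record determines a Hermitian $d\times d$ matrix $G_t$, with $\|G_t\|\le1$ and $d\le2n^2$. For $0<\eta\le1/2$, set
\[
\Theta_t=\sum_{t'\le t}(\eta G_{t'}-\eta^2G_{t'}^2),\qquad \ell=\ln(3n^2).
\]
The predictors will choose their labels so that
\begin{equation}\label{eq:safe}
\tr(G_te^{\Theta_{t-1}})\le1.
\end{equation}

\begin{lemma}\label{lem:mw}
If~\eqref{eq:safe} holds for all $t\le k$, where $k\le N$, then $\tr e^{\Theta_k}\le3n^2$, and every $z\in\mathbb C^d$ satisfies
\begin{equation}\label{eq:regret}
\sum_{t\le k}z^\dagger G_tz\le\frac{\ell\|z\|^2}{\eta}+\eta\sum_{t\le k}\|G_tz\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Use the Golden--Thompson inequality $\tr e^{A+B}\le\tr(e^Ae^B)$ and the bound $e^{x-x^2}\le1+x$ for $|x|\le1/2$. They give
\[
\tr e^{\Theta_t}\le\tr\big(e^{\Theta_{t-1}}(I+\eta G_t)\big)\le\tr e^{\Theta_{t-1}}+1.
\]
So $\tr e^{\Theta_k}\le d+N\le3n^2$. Hence $z^\dagger\Theta_kz\le\ell\|z\|^2$, which rearranges to~\eqref{eq:regret}.
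\end{proof}

The predictor runs on the quantum device, so its memory counts toward the width. It cannot afford to store $e^\Theta$.

\begin{lemma}\label{lem:space}
For lists satisfying~\eqref{eq:safe}, any entry of $e^{\Theta_k}$ can be computed to any fixed inverse-polynomial accuracy by a reversible circuit that only reads the stack. The circuit has $\poly(n)$ gates and $O(d\log^2n)$ ancillas.
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_k$, so $\|\Theta\|\le N$. For a power of two $M\ge N$, the matrix $A=I+\Theta/M$ satisfies $0\preceq A\preceq e^{\Theta/M}$ and $\|e^{\Theta/M}-A\|\le N^2/M^2$. By Lemma~\ref{lem:mw}, the first $M$ powers of both matrices have norm at most $3n^2$. They commute, so $\|A^M-e^\Theta\|\le3n^2N^2/M$. An error $\epsilon$ in each multiplication adds at most $3n^2M\epsilon$.

A column of $e^\Theta$ is thus obtained by multiplying a basis vector by $A$ a total of $M=\poly(n)$ times, with $O(\log n)$ bits per coordinate. One multiplication loops over slots and coordinates and adds rounded products into a fresh vector. The entries of $\eta G_t-\eta^2G_t^2$ come from a polynomial-size table built into the gates. Bennett's checkpointing~\cite{bennett} chains $2^j$ such steps reversibly using $O(j)$ stored vectors and $3^j$ evaluations. Take $j=\log_2M$.
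\end{proof}

The same resources suffice to approximate $\tr(Ge^{\Theta_k})$ for a tabulated $G$. Each predictor uses such values to enforce~\eqref{eq:safe} for the next record, so the hypothesis of both lemmas holds by induction.

\section{Results}

\subsection{Penalty Angles on a Grid}

\begin{theorem}\label{thm:grid}
Let $q\ge2$ be an integer, and suppose every $\lambda\gamma_l$ is a multiple of $2\pi/q$. For arbitrary weights and mixer angles, $\ket\Psi$ is emitted exactly by a circuit with $\poly(n,p)$ gates and width
\[
O(p^2q^{2p}\,n\log^2n).
\]
\end{theorem}

\begin{proof}
Take $Q=q$, so $|D|=(p+1)q^p$. If $|D|>n$, the plain circuit with counters modulo $n$ meets the bound. Assume $|D|\le n$.

Use $d=2n|D|$ coordinates, indexed by $(\mathrm{out},i,u)$ and $(\mathrm{in},j,v)$ with $u,v\in D$. A label is an element $g\in D$, and its guess is $\phi_a^s(g)$. For $a=(i,j)$, let $G_{a,g}$ be the symmetric matrix with entry
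\[
\frac1{|D|}-\mathbf 1[u+v=g]
\]
between $(\mathrm{out},i,u)$ and $(\mathrm{in},j,v)$, and zeros elsewhere. Its off-diagonal block is minus a projector times a permutation matrix, so $\|G_{a,g}\|\le1$.

Since $\sum_gG_{a,g}=0$, some $g$ has $\tr(G_{a,g}e^\Theta)\le0$, where $\Theta$ belongs to the current list. The predictor computes these traces to within $1/2$ and returns the first $g$ with computed value at most $1/2$. This ensures~\eqref{eq:safe}.

Fix an $s$-regular state and a run of positive probability with $k$ misses. Let $z$ be the indicator vector of the coordinates $(\mathrm{out},i,u_i)$ and $(\mathrm{in},j,v_j)$. Then $\|z\|^2=2n$ and $\|G_tz\|^2\le2$. A nonexceptional edge can miss only if $g\ne u_i+v_j$, in which case $z^\dagger G_tz=2/|D|$. An exceptional miss contributes at least $2/|D|-2$. With $\eta=1/(2|D|)$, Lemma~\ref{lem:mw} gives
\[
\frac{2k}{|D|}-6np\le4n|D|\ell+\frac{k}{|D|}.
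\]
Since $p\le|D|$, we get $k\le10n|D|^2\ell$.

Take $k_0=\lceil10n|D|^2\ell\rceil$. No term of Lemma~\ref{lem:sum} can overflow, so every $\delta_s$ is zero. Lemma~\ref{lem:stack} shows that the output is exact. The stacks use $O(k_0\log n)$ qubits, which also bounds the head and the predictor.
\end{proof}

The prediction task in this proof is related to online local learning~\cite{christiano}. In both settings, predictions about pairs are possible without recovering the node labels.

\subsection{Arbitrary Angles}

For general angles we use $Q=n$, and $D$ is too large to rule out guesses one at a time. We instead tilt each guess slightly in a random direction. A miss is then evidence that the tilt pointed away from the true state. Lumbreras, Terekhov and Tomamichel~\cite{lumbreras} used measurements near the current estimate to learn one qubit state from identical copies. We need to handle $N$ different states, with a failure probability small enough to survive the sum in Lemma~\ref{lem:sum}.

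\begin{theorem}\label{thm:all}
For arbitrary weights and angles, a randomized circuit with $\poly(n,p)$ gates and width
\[
O\big(\sqrt{p\,3^p}\,(n\log n)^{3/2}\big)
\]
emits a state that, averaged over the circuit's random bits, is within trace distance $n^{-n}$ of $\ket\Psi$.
\end{theorem}

\begin{proof}
Take $Q=n$ and $d=2n(p+1)3^p$, so $d\ge12np$. If $d\ell>N$, the plain circuit meets the bound. Otherwise put
\[
\sigma=(d\ell/N)^{1/4}\le1,\qquad\eta=\sigma/5.
\]

\emph{The matrices.} Fix a sweep $s$, and let $r_a(g)\in\mathbb R^3$ be the Bloch vector of $\phi_a^s(g)$. Conjugation by $R(g_l)$ multiplies matrix entries by $1$ or $e^{\pm2\pi ig_l/n}$. Hence
\[
r_a(g)=\sum_\chi c_{a,\chi}\,\chi(g),\qquad c_{a,\chi}\in\mathbb C^3,
\]
where $\chi$ ranges over the $(p+1)3^p$ characters of $D$ whose first $p$ frequencies lie in $\{-1,0,1\}$. Parseval's identity gives $\sum_\chi\|c_{a,\chi}\|^2=1$.

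Index the $d$ coordinates by $(\mathrm{out},i,\chi)$ and $(\mathrm{in},j,\chi)$. For $a=(i,j)$ and $b\in\mathbb R^3$, let $G_a(b)$ have entry $(b\cdot c_{a,\chi})/2$ in position $((\mathrm{out},i,\chi),(\mathrm{in},j,\chi))$ for each $\chi$. Put the conjugates in the transposed positions and zeros elsewhere. Then $\|G_a(b)\|\le\|b\|/2$.

Given an $s$-regular state, let $z$ have entries $\overline{\chi(u_i)}$ at $(\mathrm{out},i,\chi)$ and $\chi(v_j)$ at $(\mathrm{in},j,\chi)$. Then $\|z\|^2=d$, and
\begin{equation}\label{eq:z}
\begin{aligned}
z^\dagger G_a(b)z&=b\cdot r_a(u_i+v_j),\\
\|G_a(b)z\|^2&\le\|b\|^2/2.
\end{aligned}
\end{equation}

\emph{The predictor.} Define $\mu\in\mathbb R^3$ by $\tr(G_a(b)e^\Theta)=b\cdot\mu$ for all $b$. Lemma~\ref{lem:mw} gives $\|\mu\|\le3n^2$. Fix a $1/(100n^2)$-net of the unit sphere with $\poly(n)$ points, each with an orthonormal tangent pair $e_1,e_2$. From an approximation of $\mu$ to within $1/8$, a table lookup gives a net point $m$ with
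\[
\big\|\mu-\|\mu\|m\big\|\le1/2.
\]
Two random bits select $e$ uniformly from $\{\pm e_1,\pm e_2\}$. These bits are drawn classically and independently for each sweep and edge, and are reused in the matching pop. The label is $(m,e)$. The guess has Bloch vector $\kappa m+\sigma e$, where $\kappa=\sqrt{1-\sigma^2}$. A miss contributes the matrix $G_a(b)$ with
\[
b=-e-\tfrac\sigma2m.
\]
We have $\|b\|^2\le5/4$ and $b\cdot m\le0$. So $b\cdot\mu\le\|b\|/2\le1$, which is~\eqref{eq:safe}.

\emph{One edge.} Run the measurement process on the $s$-regular state and condition on everything before edge $a$. Let $r$ be the true Bloch vector of that edge, and write $r\cdot m=\cos\theta$. Let $J_a$ indicate a miss. Given $e$, a miss has probability $(1-\kappa\cos\theta-\sigma\,r\cdot e)/2$. Since $\E e=0$ and $\E(r\cdot e)^2=\frac12\sin^2\theta$, the mean of $J_a$ is $\bar J=(1-\kappa\cos\theta)/2$, and
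\begin{align*}
\E[J_a\,b\cdot r]&=\tfrac\sigma4\sin^2\theta-\tfrac\sigma2\bar J\cos\theta\\
&=\tfrac\sigma4\big[2\bar J-(1-\kappa)(\cos\theta+\cos^2\theta)\big]\\
&\ge\tfrac\sigma2(\bar J-\sigma^2).
\end{align*}
The last step uses $1-\kappa\le\sigma^2$.

Put $Y_a=J_a(b\cdot r-\sigma/4)$. Then $\E Y_a\ge\sigma\bar J/4-\sigma^3/2$ and $Y_a^2\le2J_a$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$,
\[
\E e^{-\sigma Y_a/8}\le1-\frac{\sigma^2\bar J}{32}+\frac{\sigma^4}{16}+\frac{\sigma^2\bar J}{32}\le e^{\sigma^4/16}.
\]
Applying this conditional bound to each edge in turn gives
\begin{equation}\label{eq:mgf}
\E\exp\Big(-\frac\sigma8\sum_aY_a\Big)\le e^{\sigma^4N/16}=e^{d\ell/16}.
\end{equation}

\emph{The number of misses.} Let $k=\sum_aJ_a$. By~\eqref{eq:z}, $b\cdot r=z^\dagger G_a(b)z$ at every nonexceptional edge. At an exceptional edge the two sides differ by at most $2\|b\|\le3$, for a total of at most $9np\le d\ell/\sigma$. Lemma~\ref{lem:mw} and~\eqref{eq:z} therefore give, on every run,
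\[
\sum_aY_a\le\frac{5d\ell}\sigma+\frac{\sigma k}8+\frac{d\ell}\sigma-\frac{\sigma k}4
=\frac{6d\ell}\sigma-\frac{\sigma k}8.
\]
With~\eqref{eq:mgf}, this yields $\E e^{\sigma^2k/64}\le e^{13d\ell/16}$. Take $k_0=\lceil128\sqrt{Nd\ell}\rceil$, so that $\sigma^2k_0/64\ge2d\ell$. Markov's inequality gives
\begin{equation}\label{eq:tail}
\Pr[k>k_0]\le e^{-d\ell}\le n^{-24np}.
\end{equation}
The probability is over both the random bits and the measurement outcomes.

\emph{The full state.} The terms in Lemma~\ref{lem:sum} do not depend on the random bits. The triangle inequality, Jensen's inequality and~\eqref{eq:tail} give
\[
\E\delta_s\le n^{6np}\,n^{-12np}=n^{-6np}.
\]
By Lemma~\ref{lem:stack}, the averaged output has infidelity at most $2(2p+1)n^{-6np}\le n^{-2n}$. Its trace distance from $\ket\Psi$ is at most the square root of this.

The stacks use $O(\sqrt{Nd\ell}\log n)$ qubits, which is the stated width. Because $n\le d\le N/\ell$, this also bounds the $O(d\log^2n)$ qubits of the head and the predictor.
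\end{proof}

The saving persists for a growing number of layers. If $p\le(1-\epsilon)\log_3n$ for a fixed $\epsilon>0$, the width is at most $n^{2-\epsilon/2+o(1)}$.

\subsection{Lower Bounds}

Quasiprobability cutting writes the target state as a real combination $\sum_t\alpha_t\rho_t$ of states that are easier to prepare. Its sampling overhead is $\|\alpha\|_1^2$~\cite{schmitt,harrow}. The next theorem covers cutting, sequential emission and their combination. It applies the usual Schmidt-rank argument~\cite{schon,li} to every balanced cut of the VRP state.

\begin{theorem}\label{thm:lower}
Let $F=0$, $\lambda\gamma_1=\pi/2$ and $\gamma_l=0$ for $l>1$, with any weights and mixer angles. Suppose density matrices $\rho_t$ satisfy
\[
\Big\|\sum_t\alpha_t\rho_t-\ket\Psi\!\bra\Psi\Big\|_1\le\tfrac12.
\]
\begin{enumerate}
\item If each $\rho_t$ is emitted by a circuit of width $W$, then $\|\alpha\|_1\ge2^{0.78n-6-W}$.
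\item If each $\rho_t$ is a product over fragments of at most $2N/3$ qubits, then $\|\alpha\|_1\ge2^{0.78n-6}$.
\end{enumerate}
The emission order and the fragments may depend on $t$.
\end{theorem}

\begin{proof}
Up to one-qubit phases, the first penalty applies a controlled-$Z$ gate to each pair of edges with the same start node or the same end node. So $\ket\Psi$ is a graph state up to one-qubit gates. Across a cut $(A,B)$, a graph state has $2^r$ equal Schmidt coefficients, where $r$ is the binary rank of the adjacency block between $A$ and $B$~\cite{hein}.

View the edges as a simple bipartite graph on $n$ start nodes and $n$ end nodes. Let $M_A$ and $M_B$ be the binary incidence matrices of the two edge sets, each with $2n$ rows. The adjacency block is $M_A^{\mathsf T}M_B$.

A connected bipartite graph whose incidence matrix has rank $x\ge1$ has $x+1$ vertices, and so at most $(x+1)^2/4$ edges. Ranks add over components, and $(x+1)^2+(x'+1)^2\le(x+x'+1)^2$ for $x,x'\ge1$. Hence $\operatorname{rank}M_A\ge2\sqrt{|A|}-1$, and likewise for $B$. If $N/3\le|A|\le2N/3$, Sylvester's rank inequality gives
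\begin{align*}
r&\ge2\sqrt{|A|}+2\sqrt{|B|}-2-2n\\
&\ge2.78(n-1)-2-2n\ge0.78n-5.
\end{align*}

In case 1, let $A$ be the first $N/2$ emitted qubits. The rest are produced from at most $W$ qubits and classical data. So $\rho_t$ is a mixture of states of Schmidt rank at most $2^W$, and $\bra\Psi\rho_t\ket\Psi\le2^{W-r}$. In case 2, some union of fragments has size between $N/3$ and $2N/3$, and the same bound holds with $W=0$. Finally, $\sum_t\alpha_t\bra\Psi\rho_t\ket\Psi\ge1/2$, which proves both claims.
\end{proof}

A single circuit therefore needs width at least $0.78n-6$. These angles lie on the grid with $q=4$. For fixed $p$ and fixed $q$ divisible by $4$, Theorem~\ref{thm:grid} is thus optimal within a factor $O(\log^2n)$. The lower bounds concern reproducing the state. They do not cover methods tailored to one observable.

\section{Discussion}

Table~\ref{tab:compare} compares methods that reproduce the full QAOA state. The entry for causal-cone reuse follows from the coupling pattern. For $p\ge2$, the cone of edge $(i,j)$ contains every edge except possibly $(j,i)$. At least $N-1$ qubits are therefore live before the first can be measured. The entry for generic sequential preparation applies~\cite{schon} to the Schmidt-rank bound $n^{6np}$ from Lemma~\ref{lem:sum}. Thus small width alone follows from limited entanglement. The new point is that a polynomial saving in width is possible with polynomially many gates.

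\begin{table}[t]
\centering
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Method & Width & Gates $\times$ overhead\\ \hline
Original circuit & $N$ & $O(n^3)$\\
Causal-cone reuse & $\ge N-1$ & $O(n^3)$\\
Quasiprobability cutting & $\le2N/3$ & $2^{\Omega(n)}$\\
Generic sequential & $O(n\log n)$ & $n^{O(n)}$\\ \hline
Theorem~\ref{thm:grid} (fixed grid) & $O(n\log^2n)$ & $\poly(n)$\\
Theorem~\ref{thm:all} (all angles) & $O((n\log n)^{3/2})$ & $\poly(n)$\\ \hline
\end{tabular}
\caption{Worst-case resources for $F=0$ and fixed $p\ge2$.}
\label{tab:compare}
\end{table}

The construction can replace both levels of~\cite{source}, in which case no route is excluded in advance. It can also replace only the cutting level. A cluster with $m$ nodes then needs $\tilde O(m^{3/2})$ qubits instead of $m(m-1)$, and it yields samples without any knitting.

The results have limits. They give no saving on the 13-node instance of~\cite{source}. Each run is deeper than the original circuit by a large polynomial factor, so the method suits error-corrected machines with few logical qubits. The width bounds grow exponentially with $p$. Finally, the samples are only as good as those of QAOA itself, and we claim no speedup over classical routing algorithms.

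\section{Conclusion}

At any fixed number of layers, the $N$-qubit vehicle routing QAOA circuit can be run on $\tilde O(N^{3/4})$ qubits with polynomially many gates, exponentially small error and no sampling overhead. For penalty angles on a fixed grid, it can be run exactly on $\tilde O(N^{1/2})$ qubits, which is nearly optimal in the worst case. In both cases the fraction of qubits saved tends to one.

Two questions remain open. One is whether $\tilde O(N^{1/2})$ qubits and polynomially many gates suffice for arbitrary angles. The other is whether the width can depend polynomially on the number of layers.

\end{document}
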